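\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\as}{\alpha_*}

\begin{document}

\title{Nuclear polarisation at the robust speed limit via timing-adjusted spin locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Protocols that transfer polarisation from a driven electron spin to a nuclear spin usually give up speed to tolerate control errors. We determine exactly how much must be given up. For a weak hyperfine coupling $A$, nuclear Larmor frequency $\omega$ and peak Rabi frequency $\Omega$, we prove that every microwave waveform that tolerates amplitude errors needs a time $(2\pi/A)(1+\omega/\Omega)$, and that this limit is sharp for all $\Omega/\omega$. For $\Omega>\omega$ we show that further compensation costs no speed. By adjusting only the timing of reverse pulses in a spin lock, amplitude errors, detunings and all their cross terms can be cancelled to any prescribed order, with full nuclear state selectivity and exactly the limiting rate. The first- and second-order sequences are given in closed form.
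\end{abstract}

\maketitle

An optically initialised electron spin, such as that of the nitrogen-vacancy (NV) centre in diamond, can polarise nearby nuclei far beyond thermal equilibrium. The transfer must finish before the electron decoheres, and it must work across a sample in which the microwave amplitude and detuning vary. Both demands are hardest to meet for weakly coupled nuclei, whose transfer is slow and whose resonances are narrow.

Write the transfer time as $2\pi/(\alpha A)$, where $A$ is the transverse hyperfine coupling. Spin locking (NOVEL) has $\alpha=1$ but needs an accurate drive amplitude~\cite{Henstra}. The PolCPMG protocol of Lang \emph{et al.}~\cite{Lang} obtains nuclear state selectivity from a small flip-angle adjustment. It has $\alpha\approx2/\pi$ and tolerates detunings, but its resonance also moves linearly with the amplitude. PulsePol compensates both errors with $\alpha\approx0.72$~\cite{Schwartz}, although the tolerance of such first-order schemes shrinks as $\sqrt A$~\cite{Korzeczek}. It has been followed by composite-pulse and finite-pulse variants~\cite{Sabba22,Li,Jhamnani} and by numerically optimised broadband sequences~\cite{Carvalho,Niccoli}. The closest work to ours is compensated spin-lock-induced crossing (cSLIC)~\cite{Heramun,Sabba26}, in which one strong reverse pulse per period cancels the amplitude error of a spin lock. Reference~\cite{Sabba26} suggests its use for nuclear polarisation, and simulates supercycles that improve the detuning response by placing the pulse at the start, middle or end of the period. Optimal transfer times are known for error-free control~\cite{Khaneja,Yuan}. To our knowledge, no stronger bound was known for robust transfer.

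Here we find the optimal time for robust transfer. The lower bound covers every waveform, whether periodic, swept or numerically optimised. We then construct sequences that reach it while cancelling both errors to arbitrary order. They use the cSLIC element as a building block, and their additional properties come from the pulse timings.

We use the model of Ref.~\cite{Lang} with both errors made explicit,
\begin{align}
H={}&\omega I_z+S_z(AI_x+A_\parallel I_z)+\Delta S_z\nonumber\\
&+(1+\epsilon)\,[u_x(t)S_x+u_y(t)S_y].
\label{eq:H}
\end{align}
The control $\vec u=(u_x,u_y,0)$ is arbitrary apart from $|\vec u|\le\Omega$, so phase and frequency modulation are included. The amplitude error $\epsilon$ and detuning $\Delta$ are static, and $r=|\epsilon|+|\Delta|/\omega$ measures their size. The nucleus starts unpolarised and ends with polarisation $P=\langle2I_z\rangle$. Weak coupling means $A\to0$ with $\Omega,\omega$ fixed and $A_\parallel/A$ bounded. We define
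\begin{equation}
\as=\frac{\Omega}{\Omega+\omega}.
\end{equation}

Our first result is the speed limit. For each $A$, choose any waveform of duration $T$, with $AT\to\Theta\le2\pi/\as$, and any tolerance $\epsilon_0$ with $\epsilon_0\omega/A\to\infty$. This asks only for a window much wider than that of NOVEL. Then, already at $\Delta=0$ and for any initial electron state,
\begin{equation}
\limsup_{A\to0}\ \min_{|\epsilon|\le\epsilon_0}|P|\ \le\ \sin^2\frac{\as\Theta}{4}
\label{eq:bound}
\end{equation}
(see Supporting Information, SI). Complete robust transfer therefore takes, asymptotically, at least
\begin{equation}
T_{\min}=\frac{2\pi}{A}\left(1+\frac{\omega}{\Omega}\right).
\label{eq:Tmin}
\end{equation}
Without errors the limit is $(2\pi/A)\max(1,\omega/\Omega)$, reached by NOVEL or its off-resonant form~\cite{Jain}. Robustness turns this maximum into a sum.

To reach the limit for $\Omega>\omega$, we prepare the electron in the $S_x$ eigenstate $\ket{X_+}$ and drive along $x$ only. The lock, $u_x=\omega$, is interrupted by $N$ reverse pulses, $u_x=-\Omega$, each of angle
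\begin{equation}
D=2\pi\as,\qquad \pi<D<2\pi .
\end{equation}
The lock angles before, between and after the pulses are
\begin{equation}
\tfrac D2+c_1,\qquad D+c_{j+1}-c_j,\qquad \tfrac D2-c_N .
\label{eq:cycle}
\end{equation}
The timing adjustments $c_1,\dots,c_N$ are free, provided these angles are non-negative. The cycle lasts $N$ Larmor periods and is repeated. The case $N=1$, $c_1=0$ is cSLIC.

At weak coupling and without errors, the flip-flop and flip-flip transitions have rate factors (see SI)
\begin{equation}
\alpha_+=\as,\qquad
\alpha_-=\frac{|\sin D|}{2\pi(2\as-1)}\,\Big|\frac1N\sum_je^{2ic_j}\Big| .
\label{eq:rates}
\end{equation}
Every choice of timings thus has the limiting flip-flop rate, and $\sum_je^{2ic_j}=0$ makes the transfer fully state selective. Let $W(\epsilon,\Delta)$ be the propagator of the uncoupled electron over a cycle. The net pulse area vanishes, so $W(\epsilon,0)=1$ for every $\epsilon$. We say that the cycle has order $k$ if $W=1+O(r^{k+1})$. A cycle of order $k\ge1$ with $\alpha_-=0$ gives
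\begin{equation}
P=\sin^2\frac{\as AT}{4}+O\!\left(\frac A\omega+r+\frac{\omega}{A}\,r^{k+1}\right)
\label{eq:P}
\end{equation}
for $T=O(1/A)$, with a constant that depends on the cycle.

A simple choice places the phases $e^{ic_j}$ on a regular polygon,
\begin{equation}
c_j=-2\pi(j-1)/N,\qquad N\ge3 .
\label{eq:polygon}
\end{equation}
This cycle has order one and $\alpha_-=0$. Following it by a copy with every $c_j$ increased by $\pi$ also removes the $\epsilon\Delta$ term. The remaining second-order error is a $\Delta^2$ shift of the resonance. The polygon opposes this shift with a geometric phase proportional to its area, and the two cancel when
\begin{equation}
\cot\frac\pi N=\kappa\equiv\frac{(2\as-1)D+\sin D}{1-\cos D}.
\label{eq:kappa}
\end{equation}
The double polygon then has order two. For example, $N=5$, $10$ and $32$ require $\Omega/\omega\approx3.02$, $4.05$ and $6.59$, and give $\as\approx0.75$, $0.80$ and $0.87$.

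Our second result is that such cancellation is always possible. \emph{For every $\Omega>\omega$ and every $k$, there is a finite cycle of the form (\ref{eq:cycle}) with order $k$, $\alpha_+=\as$ and $\alpha_-=0$} (see SI). Take any $0<\eta<1$ and choose $k+1>1/\eta$. Equations~(\ref{eq:bound}) and (\ref{eq:P}) then show that the shortest time in which $P\to1$ throughout the window
\begin{equation}
|\epsilon|+|\Delta|/\omega\le(A/\omega)^\eta
\end{equation}
is $T_{\min}[1+o(1)]$. First-order compensation guarantees such windows only for $\eta>1/2$. For $\Omega\le\omega$, the usual situation at high field, a different construction reaches the same $T_{\min}$ for $2/3<\eta<1$ (see SI). The limit is therefore sharp at every microwave power.

\begin{table}[t]
\caption{Weak-coupling comparison at $\Omega/\omega\approx6.6$. Times are in units of $2\pi/A$. The PolCPMG (small adjustment) and PulsePol entries are the published values for instantaneous pulses.}
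\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcl}
Protocol & Time & Leading error\\ \hline
NOVEL & 1 & linear in $\epsilon$\\
PolCPMG & 1.57 & linear in $\epsilon$\\
PulsePol & 1.38 & second order\\
cSLIC element ($P\approx0.92$) & 1.15 & linear in $\Delta$\\
Triangle, $N=3$ & 1.15 & $\Delta^2$, $\epsilon\Delta$\\
Double polygon, $N=32$ & 1.15 & third order\\
Cycle of order $k$ & 1.15 & order $k+1$\\
Robust limit, Eq.~(\ref{eq:Tmin}) & 1.15 &
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the protocols at the parameters of Ref.~\cite{Lang}, $\omega/2\pi=1.9$~MHz and $\Omega/2\pi=12.5$~MHz. All our numbers are evaluations of closed formulas, and we report no simulation or experiment. For $A/2\pi=180$~kHz the transfer time falls from $8.7~\mu$s with PolCPMG and $7.7~\mu$s with PulsePol to $6.4~\mu$s. The rate exceeds that of ideal PulsePol whenever $\Omega\gtrsim2.63\,\omega$. Large amplitude errors are tolerated: for $\Delta=A_\parallel=0$ the triangle keeps $\alpha_+\approx0.80$ at $\epsilon=0.2$ and $0.75$ at $\epsilon=-0.2$, however weak the coupling. The plain cSLIC element has the optimal rate, but its $\alpha_-\approx0.16$ leaves $P\approx0.92$ at $T_{\min}$.

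The gain in detuning tolerance is an asymptotic one, because cycle lengths and error constants grow with $k$. The double polygon in the table lasts $34~\mu$s and suits couplings well below 30~kHz. For the triangle at 180~kHz, the $\Delta^2$ shift equals the flip-flop frequency $\as A/2$ at $|\Delta|/2\pi\approx0.7$~MHz. This is well short of the 2.8~MHz tolerance reported for PolCPMG, so echo-based sequences remain preferable for broad lines. Our results also assume one nucleus, one coherent contact and no nuclear driving.

Within this model, Eq.~(\ref{eq:Tmin}) is a benchmark that no further pulse optimisation can improve. For $\Omega>\omega$ it is reached with two amplitude levels and two opposite phases. It remains open how the optimal time grows when the detuning window is fixed independently of $A$.

\onecolumngrid
\section*{Supporting Information}

\section{Derivation of the speed limit}

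\subsection{System Hamiltonian and an operator inequality}

Let $\vec\sigma=2\vec S$ and $\vec\tau=2\vec I$, and define
\begin{equation}
K=\sigma_z\tau_x,\qquad J=\sigma_z\tau_y,\qquad G=\vec u\cdot\vec\sigma,\qquad
\Lambda=(u_x\sigma_y-u_y\sigma_x)\tau_y .
\end{equation}
The error-free, uncoupled Hamiltonian is $H_0=(\omega\tau_z+G)/2$. The transverse coupling is $AK/4$ and the amplitude error is $\epsilon G/2$. The Pauli algebra gives
\begin{equation}
i[H_0,J]=\omega K+\Lambda,\qquad \Lambda K=K\Lambda=G\tau_z,\qquad \Lambda^2=|\vec u|^2,\qquad K^2=1 .
\end{equation}
Since $1-K\ge0$ commutes with $\Lambda$ and $\|\Lambda\|\le\Omega$,
\begin{equation}
-\Lambda=-\Lambda(1-K)-G\tau_z\le\Omega(1-K)-G\tau_z .
\end{equation}
For the rest of this section we work in the interaction picture of $H_0$, which leaves $\tau_z$ unchanged. There $\omega K=\dot J-\Lambda$, and so
\begin{equation}
(\Omega+\omega)K(t)\le\Omega+\dot J(t)-G(t)\tau_z .
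\label{eq:key}
\end{equation}
This holds at almost every time for every waveform. The term $\dot J$ averages to zero. If the error operator $G$ also averages to zero, the mean coupling is at most $\as$. We now show that a waveform cannot evade the bound by leaving $G$ uncompensated.

\subsection{Two standard estimates}

Let $\Pi_{\uparrow,\downarrow}$ be the nuclear projectors and set $p(V)=\|\Pi_\uparrow V\Pi_\downarrow\|^2$ for a propagator $V$. The two off-diagonal blocks of $V$ have equal norm by unitarity, and $P$ is the difference of the two nuclear flip probabilities. Hence $|P|\le p(V)$.

Suppose that the part of the generator that is off-diagonal in $\tau_z$ has norm at most $a$. Then $q=\|\Pi_\uparrow\psi\|^2$ obeys $|\dot q|\le2a\sqrt{q(1-q)}$. After a time $\Theta$ this gives the Mandelstam--Tamm-type estimate
\begin{equation}
p(V)\le\sin^2(a\Theta)\qquad\text{for } a\Theta\le\pi/2 .
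\label{eq:angle}
\end{equation}

Next let $V_{1,2}$ be generated by $H_{1,2}$ and put $M(x)=\int_0^x(H_1-H_2)$. Integrating $V_2^\dagger V_1-1=-i\int V_2^\dagger M'V_1$ by parts gives~\cite{Burgarth}
\begin{equation}
\|V_1-V_2\|\le\sup_x\|M(x)\|\left[1+\int_0^\Theta(\|H_1\|+\|H_2\|)\,dx\right].
\label{eq:avg}
\end{equation}

\subsection{Weak-coupling limit}

Let $P_0$ be the left side of Eq.~(\ref{eq:bound}), and take a sequence $A\to0$ along which the minimum tends to $P_0$. Use the slow time $x=At$ and set $\epsilon=sA$. Every fixed real $s$ eventually lies inside the tolerance window. The generator in $x$ is
\begin{equation}
\tfrac14K+\tfrac14Q+\tfrac s2G ,
\end{equation}
where $Q$ is $(A_\parallel/A)\sigma_z\tau_z$ in the interaction picture. This generator is bounded uniformly in $A$, so replacing $AT$ by $\Theta$ has a vanishing effect.

By weak-$*$ compactness in $L^\infty[0,\Theta]$, there is a subsequence, independent of $s$, along which $K,Q,G$ have weak limits $\bar K,\bar Q,\bar G$. Their indefinite integrals are equicontinuous and so converge uniformly. By Eq.~(\ref{eq:avg}), the propagator converges to the propagator $V_s$ of $\frac14\bar K+\frac14\bar Q+\frac s2\bar G$. Therefore
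\begin{equation}
P_0\le p(V_s)\qquad\text{for every real }s .
\label{eq:alls}
\end{equation}
The limits retain the forms
\begin{equation}
\bar G=\vec g(x)\cdot\vec\sigma,\qquad \bar K=\sum_{b=x,y}(\vec k_b\cdot\vec\sigma)\,\tau_b,\qquad[\bar Q,\tau_z]=0 .
\end{equation}
Integrate Eq.~(\ref{eq:key}) against a smooth non-negative test function of $x$. The term $\dot J=A\,dJ/dx$ contributes $O(A)$, so almost everywhere
\begin{equation}
(\Omega+\omega)\bar K\le\Omega-\bar G\tau_z .
\label{eq:keybar}
\end{equation}
The same argument applied to $\omega K=\dot J-\Lambda$ and $\|K\|=1$ gives $\|\bar K\|\le\min(1,\Omega/\omega)$. With Eq.~(\ref{eq:angle}), this is the error-free limit quoted in the main text.

\subsection{Averaging by the amplitude error}

Define $K_0(x)$ by replacing each $\vec k_b$ in $\bar K$ with its projection on $\vec g$ where $\vec g\ne0$, and by $K_0=\bar K$ where $\vec g=0$. We first show that $\|K_0\|\le\as$.

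Where $\vec g=0$, Eq.~(\ref{eq:keybar}) gives $\bar K\le\as$. The spectrum of $\bar K$ is symmetric because $\tau_z\bar K\tau_z=-\bar K$, so the norm bound follows. Where $\vec g\neq0$, we have $K_0=(\hat g\cdot\vec\sigma)(\vec m\cdot\vec\tau)$ with $\vec m$ in the $xy$ plane. Take the product state with the electron along $\hat g$ and the nucleus along $\vec m$. It has $\langle\bar K\rangle=|\vec m|=\|K_0\|$ and $\langle\bar G\tau_z\rangle=0$, so Eq.~(\ref{eq:keybar}) again gives the bound.

We next show that only $K_0$ acts when $s$ is large, using the commutator method of Ref.~\cite{Avron}. Write $\bar K-K_0=\sum_b(\vec w_b\cdot\vec\sigma)\tau_b$ with $\vec w_b\perp\vec g$. This vanishes where $\vec g=0$, and elsewhere it equals $i[\bar G,Y]$ with
\begin{equation}
Y=\sum_b\frac{(\vec g\times\vec w_b)\cdot\vec\sigma}{2|\vec g|^2}\,\tau_b .
\end{equation}
Set $Y=0$ where $|\vec g|$ is below a small threshold, and approximate the resulting bounded function in $L^1$ by a smooth one. For any $\delta>0$ this gives a smooth $Y_\delta$ with $\int\|\bar K-K_0-i[\bar G,Y_\delta]\|\,dx\le\delta$.

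Let $R_s(x)$ be the electron rotation generated by $s\bar G/2$. Then
\begin{equation}
R_s^\dagger\,i[\bar G,Y_\delta]\,R_s=\frac2s\left[(R_s^\dagger Y_\delta R_s)'-R_s^\dagger Y_\delta'R_s\right],
\end{equation}
whose indefinite integral is uniformly $O(1/s)$ at fixed $\delta$. Since $\delta$ is arbitrary, the indefinite integral of $R_s^\dagger(\bar K-K_0)R_s$ tends uniformly to zero as $s\to\infty$.

Passing to the frame of $R_s$ does not change $p$, and there the generator $\frac14R_s^\dagger(\bar K+\bar Q)R_s$ is bounded independently of $s$. By Eq.~(\ref{eq:avg}), we may replace $\bar K$ by $K_0$ with an error that vanishes as $s\to\infty$. Equation~(\ref{eq:angle}) with $a=\as/4$ then gives $\limsup_{s\to\infty}p(V_s)\le\sin^2(\as\Theta/4)$. Together with Eq.~(\ref{eq:alls}), this proves Eq.~(\ref{eq:bound}).

\section{Theoretical description of the optimal sequences}

\subsection{Polarisation rate}

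Let $\Omega>\omega$ and $\theta(t)=\int_0^tu_x\,dt'$. The lock angles (\ref{eq:cycle}) sum to $ND$, so $\theta$ returns to zero after $T_c=ND(1/\omega+1/\Omega)=2\pi N/\omega$. Each reverse pulse lasts $2\pi/(\Omega+\omega)$ and lowers $\theta-\omega t$ by exactly $2\pi$. Hence $\theta=\omega t$ modulo $2\pi$ during every lock. At time $t'$ from the centre of pulse $j$,
\begin{equation}
\theta=c_j-\Omega t',\qquad\omega t=c_j+\pi+\omega t'\pmod{2\pi}.
\end{equation}

Put $S^\pm=S_y\pm iS_z$ and $I^\pm=I_x\pm iI_y$. At $\Delta=0$, in the frame of the actual drive and the nuclear precession, $AS_zI_x$ becomes
\begin{equation}
\frac A{4i}\left[S^+I^-e^{i[(1+\epsilon)\theta-\omega t]}+S^+I^+e^{i[(1+\epsilon)\theta+\omega t]}\right]+\text{h.c.}
\end{equation}
The factors $\alpha_+$ and $\alpha_-$ are the moduli of the cycle averages of the two exponentials.

During the locks both exponentials depend on $\theta$ alone, and $dt=d\theta/\omega$. Because $\theta$ returns to zero, the integral over all locks equals the sum of the integrals over the intervals $[c_j-D/2,c_j+D/2]$ retraced by the pulses. Adding the pulses themselves, the first exponential integrates to
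\begin{equation}
\sum_je^{i\epsilon c_j}\,2\sin\frac{\epsilon D}2\left[\frac1{\epsilon\omega}+\frac1{\Omega+\omega+\epsilon\Omega}\right],
\end{equation}
so that
\begin{equation}
\alpha_+(\epsilon)=\left|\frac{(1+\epsilon)\sin(\pi\as\epsilon)}{\pi\epsilon\,(1+\as\epsilon)}\ \frac1N\sum_je^{i\epsilon c_j}\right| .
\end{equation}
This gives the values quoted for the triangle, and $\alpha_+(0)=\as$. At $\epsilon=0$ the second exponential integrates to $\sum_je^{2ic_j}\sin D\,[1/\omega+2/(\Omega-\omega)]$. Dividing by $T_c$ completes Eq.~(\ref{eq:rates}). The two transitions act on separate pairs of states, so for $A_\parallel=0$ they give $P=\sin^2(\alpha_+AT/4)-\sin^2(\alpha_-AT/4)$.

Now take a cycle of order $k\ge1$ with $\alpha_-=0$. The term $A_\parallel S_zI_z$ acts as a detuning and averages to zero. The average Hamiltonian is therefore $\bar H=(\as A/4i)S^+I^-+\text{h.c.}$ The exact cycle propagator is analytic in $A,A_\parallel,\epsilon,\Delta$, and equals $(-1)^NW$ at zero coupling. In units with $\omega=1$ it is thus
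\begin{equation}
(-1)^Ne^{-i\bar HT_c}+O(A^2+Ar+r^{k+1}).
\end{equation}
Errors in a product of unitaries at most add, and there are $O(1/A)$ cycles. The pulse that prepares $\ket{X_+}$ adds an error $O(A+r)$. This proves Eq.~(\ref{eq:P}).

\subsection{Resonance positions and second-order compensation}

For the uncoupled electron, a lock of nominal angle $\phi$ and a reverse pulse have the propagators
\begin{equation}
L(\phi)=e^{-i\phi[(1+\epsilon)S_x+(\Delta/\omega)S_z]},\qquad
B=e^{-iD[-(1+\epsilon)S_x+(\Delta/\Omega)S_z]} .
\end{equation}
Define $C=L(D/2)BL(D/2)$, and define the shift of an operator by $X^{(c)}=L(-c)XL(c)$. Equation~(\ref{eq:cycle}) then gives, exactly,
\begin{equation}
W=C^{(c_N)}\cdots C^{(c_1)} .
\label{eq:word}
\end{equation}

Let $\sigma_\parallel$ point along the axis of $L$, and let $\sigma_\perp\approx\sigma_z$ be perpendicular to it in the $xz$ plane. Define
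\begin{equation}
\lambda^2=(1+\epsilon)^2+\frac{\Delta^2}{\omega^2},\qquad
\mu^2=(1+\epsilon)^2+\frac{\Delta^2}{\Omega^2},\qquad
\zeta=\arctan\frac{\Delta}{(1+\epsilon)\omega}+\arctan\frac{\Delta}{(1+\epsilon)\Omega}.
\end{equation}
The axes of $L$ and $B$ make an angle $\pi-\zeta$, so
\begin{equation}
C=e^{-iD\lambda\sigma_\parallel/2}\left[\cos\frac{D\mu}2+i\sigma_\parallel\cos\zeta\sin\frac{D\mu}2\right]-i\sigma_\perp\sin\zeta\sin\frac{D\mu}2 .
\end{equation}
Write $C=e^{-i(h_\parallel\sigma_\parallel+h_\perp\sigma_\perp)/2}$. Using $\zeta=\Delta/(\as\omega)+O(r^2)$ and $\lambda-\mu=(2\as-1)\zeta^2/2+O(r^3)$, we find
\begin{equation}
h_\perp=2\zeta\sin\frac D2+O(r^2),\qquad
h_\parallel=D(\lambda-\mu)+\frac{\zeta^2}2\sin D+O(r^3)=\frac\kappa4h_\perp^2+O(r^3).
\label{eq:h}
\end{equation}

A shift by $c$ rotates this generator by $-\lambda c$ about the lock axis. By the Baker--Campbell--Hausdorff formula, the generator of $W$ has, up to $O(r^3)$, a perpendicular part (written as a complex number) and a parallel part given by
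\begin{equation}
h_\perp\sum_je^{-i\lambda c_j}
\qquad\text{and}\qquad
\frac{h_\perp^2}4\Big[N\kappa+2\sum_{j>l}\sin(c_j-c_l)\Big].
\end{equation}
For the polygon (\ref{eq:polygon}), $\sum_je^{ic_j}=\sum_je^{2ic_j}=0$. It therefore has order one and $\alpha_-=0$. Moreover,
\begin{equation}
\sum_{j>l}\sin(c_j-c_l)=-\sum_{m=1}^{N-1}(N-m)\sin\frac{2\pi m}N=-\frac N2\cot\frac\pi N .
\end{equation}
The resonance is thus shifted by $\omega h_\perp^2[\kappa-\cot(\pi/N)]/8\pi$, which is about $0.33\,\Delta^2/\omega$ for the triangle in Table~\ref{tab}.

For the double polygon, the perpendicular sum gains a factor $1+e^{-i\pi\lambda}=O(r)$, so that part is $O(r^3)$. The cross terms between the two polygons in the parallel part vanish, because the phases of each sum to zero. Equation~(\ref{eq:kappa}) therefore gives order two. It has a solution for every $N\ge3$, since $\kappa$ is continuous and runs from $0$ to $\infty$ as $\as$ runs from $1/2$ to $1$.

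\subsection{Robustness to arbitrary order}

We cancel errors order by order with group commutators, as in Ref.~\cite{Brown}. The difficulty is that only products of the form (\ref{eq:word}) are allowed, so inverses must be constructed too. We use a device from the theory of semigroups in nilpotent groups: a commutator of $n$th powers grows as $n^2$, while the defects of approximate inverses grow as $n$.

Let $\mathcal S$ be the set of non-empty products (\ref{eq:word}) with $c_1=c_N=0$ and $|c_{j+1}-c_j|\le\pi$. All are valid cycles because $D>\pi$. The set is closed under multiplication, and
\begin{equation}
E\,W^{(c)}F\in\mathcal S\qquad\text{for }E,W,F\in\mathcal S\text{ and }|c|\le\pi .
\label{eq:closure}
\end{equation}
The group $\mathcal G$ generated by $\mathcal S$ is therefore invariant under all shifts.

Write an element of $\mathcal G$ as $e^{-i\vec h\cdot\vec S}$, and expand $\vec h$ by total degree in $(\epsilon,\Delta)$. It vanishes at $\Delta=0$, and conjugation by $\sigma_x$ reverses $\Delta$. Hence $h_y$ and $h_z$ contain only the \emph{odd monomials} $q=\Delta^{2i+1}\epsilon^j$, and $h_x$ contains only the monomials $\Delta q$. We use three elementary facts. A shift rotates the lowest term about $x$. A group commutator of elements with lowest degrees $m_1$ and $m_2$ begins at degree $m_1+m_2$, with the cross product of their lowest terms. Consequently, elements that equal $1$ through degree $m$ commute with all of $\mathcal G$ through degree $m+1$, and their terms of that degree add.

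\emph{Available errors.} For every odd monomial $q$ and direction $\hat v\perp\hat x$, some element of $\mathcal G$ has as its lowest term a non-zero multiple of $q\hat v$. For $q=\Delta$ take a shift of $C$, noting that $\sin(D/2)\neq0$ in Eq.~(\ref{eq:h}). Now let $Y$ have lowest term proportional to $q\hat v$. Since $L(2\pi)=-e^{-2\pi i\epsilon S_x+O(r^2)}$, the element $Y^{(2\pi)}Y^{-1}$ has lowest term proportional to $\epsilon q\,\hat x\times\hat v$. Commuting $Y$ twice with a shift of $C$ directed perpendicular to $\hat v$ gives $\Delta^2q\,\hat v$. These two operations generate all odd monomials, and shifts supply all directions.

\emph{Induction.} We prove that, for every $m$, each $W\in\mathcal S$ has a partner $W'\in\mathcal S$ with $WW'=1$ through degree $m$. This is trivial for $m=0$. Assume it for $m$. Then every element of $\mathcal G$ agrees through degree $m$ with an element of $\mathcal S$. Put $Z=WW'$, whose error begins at degree $m+1$.

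We first cancel the $x$ component of this error. There is none if $m=0$. Otherwise, for each odd monomial $q$ of degree $m$, choose $Y\in\mathcal S$ with lowest term a non-zero multiple of $q\hat z$. Let $C'$ and $Y'$ be the partners of $C$ and $Y$, and put $E=CC'$ and $F=YY'$. For a positive integer $n$ and $|c_q|\le\pi/2$, Eq.~(\ref{eq:closure}) shows that
\begin{equation}
M_q=C^n\,E\,(Y^n)^{(c_q)}E\,C'^{\,n}E\,(Y'^{\,n})^{(c_q)}E\in\mathcal S .
\end{equation}
Through degree $m+1$, $M_q$ is the group commutator of $C^n$ and $(Y^n)^{(c_q)}$, multiplied by $E^{n+4}(F^n)^{(c_q)}$. It therefore equals $1$ through degree $m$, and its $x$ component at degree $m+1$ is
\begin{equation}
n^2\beta_q\sin(c_q)\,\Delta q+w_q .
\end{equation}
Here $\beta_q\ne0$ is a constant. The polynomial $w_q$ has coefficients $O(n)$, and it is independent of $c_q$ because a shift preserves the $x$ component of a lowest term.

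The monomials $\Delta q$ span all possible $x$ components at degree $m+1$. Setting the $x$ component of $Z_1=Z\prod_qM_q$ to zero thus gives one equation for each $q$. It has the form $n^2\beta_q\sin c_q=O(n)$, with a right side independent of all the angles. For large enough $n$, every one of these equations has an exact solution.

The remaining error of $Z_1$ at degree $m+1$ is perpendicular to $x$, and a shift by $\pi$ reverses it. Hence the supercycle
\begin{equation}
Z_1\,Z_1^{(\pi)}Z_1^{(\pi)}Z_1
\end{equation}
equals $1$ through degree $m+1$. By Eq.~(\ref{eq:closure}) it is $W$ times an element of $\mathcal S$, which completes the induction.

Taking $m=k$ gives a cycle $Z\in\mathcal S$ of order $k$. The cycle $Z\,Z^{(\pi/2)}Z^{(\pi/2)}Z$ has the same order and also satisfies $\sum_je^{2ic_j}=0$. By Eq.~(\ref{eq:rates}), it has $\alpha_+=\as$ and $\alpha_-=0$, as claimed.

\subsection{Driving below the Larmor frequency}

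Let $\Omega<\omega$. We specify the control geometrically~\cite{Zeng}. If $U$ is the error-free electron propagator, define $U^\dagger S_zU=\vec n\cdot\vec S$ and $U^\dagger(\vec u\cdot\vec S)U=\vec g\cdot\vec S$. Then $\vec g=\dot{\vec n}\times\vec n$. Conversely, any piecewise smooth path on the unit sphere that starts at $\hat z$ and has $|\dot{\vec n}|\le\Omega$ is produced by an allowed control, found by solving $\dot U=-iU\vec g\cdot\vec S$. The interaction-picture Hamiltonian is exactly
\begin{equation}
\vec n\cdot\vec S\,\left[A(I_x\cos\omega t-I_y\sin\omega t)+A_\parallel I_z+\Delta\right]+\epsilon\,\vec g\cdot\vec S .
\end{equation}

Put $b=\Omega/\omega$, and let $t$ be the time since the start of the whole sequence. Each block consists of three arcs,
\begin{align}
\vec n&=\big(b\cos\omega t,\,-b\sin\omega t,\,\pm\sqrt{1-b^2}\big)&&\text{for a time }(1-\as)T_b/2\text{ with each sign},\\
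\vec n&=(\cos\Omega t,\,\sin\Omega t,\,0)&&\text{for a time }\as T_b .
\end{align}
All three have speed $\Omega$, and each is reached by a connecting path of duration $\pi/\Omega$. The first two are off-resonant spin locks~\cite{Jain}, and the third unwinds their amplitude error.

Over a block, the $x$ and $y$ components of $\vec n$ and $\vec g$ oscillate, so their integrals stay bounded as $T_b\to\infty$. The component $n_z$ cancels between the first two arcs. The component $g_z$ equals $b^2\omega$ on those arcs and $-\Omega$ on the third, and it cancels because $(1-\as)b^2\omega=\as\Omega$. Only the first two arcs are resonant with the nucleus, and $(1-\as)b=\as$. In units with $\omega=1$, the Hamiltonian therefore integrates over a block to
\begin{equation}
T_b\,\frac{\as A}2\,(S_xI_x+S_yI_y)+O(A+r).
\end{equation}

Consider a window $r\le r_0$. Higher terms of the Dyson series contribute $O[(A+r_0)^2T_b^2]$ per block. Choose $T_b=(A+r_0)^{-1/2}$. The total error over $O(1/AT_b)$ blocks is then $O[(A+r_0)^{3/2}/A]$, which vanishes for $r_0=A^\eta$ with $\eta>2/3$. The connecting paths occupy a vanishing fraction of the time. An electron initially polarised along $z$ thus gives $P\to1$ throughout the window in a time $T_{\min}[1+o(1)]$. The case $\Omega=\omega$ follows by using amplitudes arbitrarily close to $\Omega$ from below.

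\end{document}
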